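\documentclass[12pt]{amsart}
\usepackage[margin=1.19in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}{Convention}
\newtheorem{assu}{Assumption}
\newtheorem*{ques*}{Question}
\newtheorem{ques}{Question}
\newtheorem*{fact*}{Fact}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\DeclareMathOperator{\tr}{tr}

\title[Hard Lefschetz and Hamiltonian circle actions]{Hard Lefschetz and birational geometry of Hamiltonian circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karshon asked whether every closed symplectic manifold carrying a Hamiltonian circle action with isolated fixed points has the hard Lefschetz property. We prove that a stable form of this property, which holds in the K\"ahler case, passes in both directions through equivariant blow-ups and symplectic fibrations and is preserved by equivariant symplectic sums. It implies the Hodge--Riemann relations and the log-concavity of the Duistermaat--Heckman measure.
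\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

By a \emph{circle manifold} we mean a closed connected symplectic manifold $(M,\omega)$ with a Hamiltonian circle action that has finitely many fixed points. The problem list \cite{JHKLM} contains a question of Karshon about them.

\begin{ques*}
Does every circle manifold of dimension $2n$ have the hard Lefschetz property? That is, is $[\omega]^{n-k}:H^k(M;\R)\to H^{2n-k}(M;\R)$ an isomorphism for all $k\le n$?
\end{ques*}

We do not answer this question in general. We show that the standard constructions of symplectic topology, applied in any order and in any dimension, cannot turn K\"ahler examples into a counterexample.

Call $M$ \emph{stably Lefschetz} if hard Lefschetz holds for the natural symplectic forms on all the Borel approximations $M\times_{S^1}S^{2N+1}$, $N\ge0$ (see Section \ref{section:main}). K\"ahler circle manifolds have this property. The approximations are themselves circle manifolds, so Karshon's question is equivalent to asking whether every circle manifold is stably Lefschetz.

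\begin{thmx}[=Theorem \ref{main}]\label{thmA}
The following hold for equivariant constructions among circle manifolds.
\begin{enumerate}
\item The blow-up of $M$ along $Z$ is stably Lefschetz if and only if $M$ and $Z$ are.
\item The total space of a symplectic fibration is stably Lefschetz if and only if the base and the fibers over its fixed points are.
\item A symplectic sum of two stably Lefschetz manifolds is stably Lefschetz.
\end{enumerate}
In each case the manifold constructed may be given any invariant symplectic form in its deformation class.
\end{thmx}

Thus neither the exceptional divisor nor the fibers need be small. A blow-down requires no hypothesis on the center, and a sum requires none on the hypersurface along which one glues.

\subsection{Background}
Circle manifolds of dimension four are K\"ahler \cite{K2}. In dimension six they need not be \cite{To,LP}. Hard Lefschetz is known for semifree actions \cite{TW,Ch1}, for self-indexing moment maps \cite{CK2}, and for certain six-dimensional GKM manifolds \cite{CK3}. It would imply that the even Betti numbers are unimodal, which is a question of Tolman from the same list. Unimodality has been proved in dimensions eight \cite{CK1} and ten \cite{Ch4}, and for index-increasing moment maps \cite{Ch3}.

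Without isolated fixed points, hard Lefschetz behaves badly under the constructions of Theorem \ref{thmA}. Cho \cite{Ch2} deformed a K\"ahler form on a $\Pp^1$-bundle, through forms invariant under rotation of the fibers, to one that violates hard Lefschetz. Cavalcanti \cite{Cav} studied small blow-ups and showed that they can shrink the kernel of the Lefschetz map.

\subsection{Techniques and difficulties}
When the exceptional divisor or the fiber is very small, one can compute the Lefschetz forms to leading order. This does not control them once the size grows, and it does not let one descend from a large blow-up to the original manifold.

We work instead with the twisted intersection forms
\[
Q_x(f,g)=\sum_{p\in M^{S^1}}\frac{f(p)g(p)e^{x(p)}}{e_p},\qquad x\in H^2_{S^1}(M),
\]
where $e_p$ is the product of the weights at $p$. The classes $x$ for which $Q_x$ has the signatures predicted by Hodge theory form an open set with convex components. Morse theory places the large multiples of the equivariant symplectic class in one component $U$. An equivariant class of degree less than $\dim M$ integrates to zero, and this identifies the limit of $Q_x$ at $x=0$ with the ordinary Lefschetz forms. We show that $M$ is stably Lefschetz exactly when $0$ lies in the closure of $U$. For a blow-up or a fibration, we decide this by comparing two degenerations of $Q_x$.

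Several ingredients have counterparts in Hodge theory. For graded Lefschetz modules, convexity of the components of the Hodge--Riemann locus is due to Kashiwara and Kawai \cite[Proposition 1.2.2]{KK}; see \cite{LS,LZ} for recent uses in the study of vector bundles. Log-concavity of Lefschetz determinants appears in \cite[Section 2.1]{Per}. Our Proposition \ref{prop:zero} is an elementary relative of Schmid's theorem on limits of polarized Hodge structures \cite{Sch}. We prove the versions we need directly.

\subsection{Consequences and remarks}
Start with K\"ahler circle manifolds and apply the operations of Theorem \ref{thmA} repeatedly, including blow-downs and passage to a center, a base or a fiber over a fixed point. Every manifold obtained has the hard Lefschetz property, hence unimodal even Betti numbers. This class contains Tolman's example, which is a sum of two toric manifolds (see \cite[Section 2.2]{LP}). It also contains the projectivization of any equivariant complex vector bundle over one of its members, provided the fixed points are isolated. In dimension at most eight every center of a blow-up is K\"ahler by \cite{K2}, so there the stable Lefschetz property is invariant under all blow-ups and blow-downs among circle manifolds.

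The Duistermaat--Heckman measure is log-concave in the K\"ahler case \cite{Gr}, but not for every Hamiltonian circle action \cite{K1}. With isolated fixed points, log-concavity is known for semifree actions \cite{Ch1}.

\begin{thmx}[=Theorem \ref{thm:appl}]
A stably Lefschetz circle manifold satisfies the Hodge--Riemann relations, and its Duistermaat--Heckman measure is log-concave.
\end{thmx}

In particular, an affirmative answer to Karshon's question would imply log-concavity for all circle manifolds. We also obtain a symplectic version of the positivity theorem of Bloch and Gieseker (Proposition \ref{prop:BG}). Theorem \ref{thmA} leaves the following open.

\begin{ques}
If a symplectic sum is stably Lefschetz, are its two pieces?
\end{ques}

\section{Statement of the main theorem}\label{section:main}

\begin{conv}
Cohomology has real coefficients, and $H^*_{S^1}(pt)=\R[u]$. Actions need not be effective, and a point counts as a circle manifold. The \emph{weights} at a fixed point $p$ are the equivariant Chern roots of $T_pM$ divided by $u$. We choose the sign of the moment map $H$ so that $[\omega]$ has an equivariant extension $\tilde\omega$ with $\tilde\omega|_p=H(p)u$. Then $H$ decreases along the directions of positive weight.
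\end{conv}

The function $H$ is Morse with even indices. Hence $M$ is simply connected, its odd cohomology vanishes, and the action is Hamiltonian for every invariant symplectic form. We write $b_k=\dim H^{2k}(M)$. Two forms are in the same \emph{deformation class} if they are joined by a path of invariant symplectic forms. We call $M$ \emph{K\"ahler} if $\omega$ is compatible with an invariant complex structure.

Let $S^1$ act on $\C^{N+1}$ with all weights equal to $1$, and put
\[
M_N=(M\times S^{2N+1})/S^1 .
\]
This is a bundle over $\Pp^N$ with fiber $M$, and $H^*(M_N)=H^*_{S^1}(M)/(u^{N+1})$. For every constant $c$ with $H+c>0$, symplectic reduction of $M\times\C^{N+1}$ gives a form $\omega_c$ on $M_N$ in the class $\tilde\omega+cu$. Changing $c$ adds a multiple of the Fubini--Study form of the base.

\begin{defn}
$M$ is \emph{stably Lefschetz} if $(M_N,\omega_c)$ has the hard Lefschetz property for all $N\ge0$ and all such $c$.
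\end{defn}

If $M$ is K\"ahler, each $(M_N,\omega_c)$ is a K\"ahler quotient, so $M$ is stably Lefschetz. In general, let a second circle act on $\C^{N+1}$ with distinct negative weights. The induced action on $M_N$ has isolated fixed points in the base, and on each fiber over a fixed point it is a positive power of the given action. This makes $M_N$ a circle manifold.

We use three constructions.

\medskip\noindent{\bf Blow-ups.} Let $Z\subset M$ be a closed connected invariant symplectic submanifold of codimension $2r\ge4$. Assume that the normal weights at each fixed point of $Z$ are pairwise distinct, which is the condition for the blow-up $\pi:X\to M$ to have isolated fixed points. Let $E$ be the exceptional divisor. For small $\varepsilon>0$ the classes $\pi^*[\omega]-\varepsilon[E]$ contain invariant symplectic forms in a single deformation class \cite{GS,Le}.

\medskip\noindent{\bf Fibrations.} Let $\pi:X\to S$ be an equivariant smooth fiber bundle over a circle manifold, and let $\sigma$ be a closed invariant two-form on $X$ that is nondegenerate on the fibers. Then $\pi^*\omega_S+\varepsilon\sigma$ is symplectic for small $\varepsilon>0$, and we assume that it makes $X$ a circle manifold. The fibers $(F_b,\sigma)$ over the fixed points $b\in S$ are then circle manifolds.

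\medskip\noindent{\bf Sums.} Let $M',M''$ be circle manifolds that contain the same circle manifold $Z$ as an invariant symplectic submanifold of codimension two, with equivariantly dual normal bundles. Their sum $X$ \cite{Go} is the manifold from which they arise by symplectic cutting \cite{Le}. There is an equivariant map $X\to M'\cup_ZM''$ that is a symplectomorphism away from $Z$ and the unit normal circle bundle over $Z$. The moment maps, normalized to agree on $Z$, pull back to a moment map of $X$.

\begin{thm}\label{main}
The stable Lefschetz property depends only on the deformation class. Moreover:
\begin{enumerate}
\item a blow-up $X$ is stably Lefschetz if and only if $M$ and $Z$ are;
\item a fibration $X$ is stably Lefschetz if and only if $S$ and all $F_b$ are;
\item a sum $X$ is stably Lefschetz if $M'$ and $M''$ are.
\end{enumerate}
\end{thm}

\section{Twisted intersection forms}

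This section contains the linear algebra. A \emph{filtered form} is a symmetric bilinear form $Q$ on a finite-dimensional real vector space $W$ with a filtration
\[
0=V_{-1}\subset V_0\subset\cdots\subset V_n=W.
\]
A \emph{filtered basis} is a basis of $W$ that contains a basis of each $V_k$. Given one, let $\tau_k$ be the Gram determinant of $Q|_{V_k}$, and put $\tau=\tau_0\cdots\tau_n$.

\begin{defn}
$Q$ is \emph{positive} if it is nondegenerate on each $V_k$ and $(-1)^kQ$ is positive definite on $G_k=V_k\cap V_{k-1}^\perp$ for every $k$.
\end{defn}

Equivalently, each $Q|_{V_k}$ is nondegenerate of signature $\sum_{j\le k}(-1)^j\dim V_j/V_{j-1}$. So positivity is an open condition, and it persists along any path on which $\tau\ne0$. A positive form gives $W$ the Euclidean structure $\bigoplus(-1)^kQ|_{G_k}$, and $\|\cdot\|$ denotes the resulting Hilbert--Schmidt norm.

The \emph{shift} $Q[j]$ is the form $(-1)^jQ$ with the filtration raised by $j$. An orthogonal sum of positive multiples of shifts of filtered forms is positive if and only if each of these forms is.

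\begin{lem}\label{lem:der}
Let $Y$ be $Q$-self-adjoint with $YV_k\subset V_{k+1}$, and put $Q_t=Q(e^{tY}\cdot,\cdot)$. At a value of $t$ where $Q_t$ is positive, let $Y_0$ and $\theta$ be the components of $Y$ of degrees $0$ and $1$ for the grading $W=\bigoplus G_k$. Then
\[
(\log|\tau_k|)'=\tr(Y_0|_{V_k}),\qquad
(\log|\tau_k|)''=-\|\theta|_{G_k}\|^2,\qquad
\tr Y^2=\|Y_0\|^2-2\|\theta\|^2 .
\]
In particular $\log|\tau_k|$ is concave on any interval on which $Q_t$ is positive.
\end{lem}

\begin{proof}
The operator $Y$ is $Q_t$-self-adjoint and raises degrees by at most one. Therefore $Y=\theta+Y_0-\theta^*$ with $Y_0^*=Y_0$, where $*$ is the Euclidean adjoint. This gives the third identity. Let $\Pi$ be the orthogonal projection to $V_k$, and let $g(t)$ be the Gram matrix of $V_k$. Then $g^{-1}g'$ and $g^{-1}g''$ represent $\Pi Y|_{V_k}$ and $\Pi Y^2|_{V_k}$. Hence $(\log|\det g|)'=\tr(\Pi Y|_{V_k})$, and
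\[
(\log|\det g|)''=\tr\bigl(\Pi Y(1-\Pi)Y|_{V_k}\bigr)=-\tr(\theta^*\theta|_{G_k}).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:limit}
Let $f_s$ be nowhere vanishing functions on an interval, with $\log|f_s|$ concave. Suppose that they converge pointwise to a real analytic function $f\not\equiv0$. Then $f$ has no zero in the interior of the interval.
\end{lem}

\begin{proof}
An interior point $t$ lies between two points $t_1,t_2$ at which $f\ne0$. Pass to the limit in $|f_s(t)|\ge\min(|f_s(t_1)|,|f_s(t_2)|)$.
\end{proof}

Now let $X$ be a closed oriented $2n$-manifold without odd cohomology, and let $\ell\in H^2(X)$. Filter $H^*(X)$ by the subspaces $H^{\le2k}(X)$, and put
\[
Q^0_\ell(\alpha,\beta)=\int_X\alpha\beta e^\ell .
\]
For $2k\le n$, let $\Delta_k(\ell)$ be the determinant of the \emph{Lefschetz form} $\int_X\alpha\beta\ell^{n-2k}$ on $H^{2k}(X)$. All determinants are taken in a fixed homogeneous basis. We say that $\ell$ satisfies the \emph{Hodge--Riemann relations} if it has the hard Lefschetz property and $(-1)^k\int_X\alpha^2\ell^{n-2k}>0$ for every nonzero primitive $\alpha\in H^{2k}(X)$. Here primitive means $\ell^{n-2k+1}\alpha=0$.

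\begin{lem}\label{lem:graded}
$Q^0_\ell$ is positive if and only if $\ell$ satisfies the Hodge--Riemann relations. In that case, for $2k\le n$, we have $\tau_k=C_k\Delta_0(\ell)\cdots\Delta_k(\ell)$ with $C_k\neq0$ independent of $\ell$.
\end{lem}

\begin{proof}
Suppose $Q^0_\ell$ is positive. A class $\alpha\in H^{2k}$ with $\ell^{n-2k}\alpha=0$ is orthogonal to $H^{\le2k}$, so it is zero. A primitive class of degree $2k$ is orthogonal to $H^{\le 2k-2}$, so it lies in $G_k$. These two statements are the Hodge--Riemann relations.

Conversely, choose orthogonal bases of the primitive subspaces, normalized by $\int\alpha^2\ell^{n-2k}=(-1)^k$. The strings $\alpha,\ell\alpha,\ldots,\ell^d\alpha$, where $d=n-2k$, are mutually orthogonal. The Gram matrix of a string has entries $(-1)^k/(d-i-j)!$, with $1/m!=0$ for $m<0$. For $a\le d$,
\[
\det\Bigl(\frac1{(d-i-j)!}\Bigr)_{0\le i,j\le a}=(-1)^{a(a+1)/2}\prod_{i=0}^a\frac{i!}{(d-i)!},
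\]
because multiplying the $i$-th row by $(d-i)!$ gives a Vandermonde determinant in the numbers $d-i$. These signs say that $Q^0_\ell$ is positive. In the basis of strings, $\tau_k$ and the $\Delta_j$ depend only on the Betti numbers. Returning to the fixed basis multiplies $\tau_k$ and $\Delta_0\cdots\Delta_k$ by the same factor.
\end{proof}

\section{Localization}

\subsection{The filtered form of a circle manifold}
Let $M$ be a circle manifold of dimension $2n$, and let $W$ be the algebra of real functions on its fixed set. Let $V_k=V_k(M)\subset W$ be the image of $H^{2k}_{S^1}(M)$ under restriction to the fixed points, with $u=1$. For a fixed point $p$, let $e_p$ be the product of the weights and $d_p$ the number of negative weights. Put
\[
I(f)=I_M(f)=\sum_p\frac{f(p)}{e_p}.
\]

\begin{fact*}[\cite{AB,Ki}]\leavevmode
\begin{enumerate}
\item The map $H^{2k}_{S^1}(M)\to V_k$ is an isomorphism. We have $V_jV_k\subset V_{j+k}$, $V_n=W$ and $V_k/V_{k-1}=H^{2k}(M)$.
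\item $I$ vanishes on $V_{n-1}$ and induces $\int_M$ on $V_n/V_{n-1}$.
\item There is a filtered basis $(\alpha_p)$, with $\alpha_p\in V_{d_p}\setminus V_{d_p-1}$, such that $\alpha_p(p)=1$ and $\alpha_p(q)=0$ whenever $q\ne p$ and $H(q)\ge H(p)$. In particular $b_k=\#\{p:d_p=k\}$.
\end{enumerate}
\end{fact*}

We call $(\alpha_p)$ a \emph{Morse basis}, and we regard $H$ as an element of $V_1$. For $x\in V_1$ define
\[
Q_x(f,g)=Q^M_x(f,g)=I(fge^x),\qquad \Omega=\{x\in V_1: Q_x\text{ is positive}\}.
\]
Lemma \ref{lem:der} applies along every line in $V_1$, with $Y$ a multiplication operator.

\begin{lem}\label{lem:convex}
The connected components of the open set $\Omega$ are convex.
\end{lem}

\begin{proof}
Let $x(s)$, $0\le s\le1$, be a path in $\Omega$. The set of $s$ for which the segment from $x(0)$ to $x(s)$ lies in $\Omega$ is open and contains $0$. On such a segment, concavity gives $|\tau|\ge\min_s|\tau(x(s))|>0$. So $\tau$ has no zero on a limit of such segments, and the set is also closed.
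\end{proof}

We call $y$ a \emph{recession direction} of an open convex set $U$ if $U+ty\subset U$ for all $t\ge0$. This holds as soon as $\overline U$ contains a half-line with direction $y$. The recession directions form a closed convex cone.

\begin{lem}\label{lem:morse}
For large $\xi$, the class $\xi H$ lies in $\Omega$. The component $U$ that contains these classes depends only on the deformation class of $\omega$.
\end{lem}

\begin{proof}
In the filtered basis $e^{-x(p)/2}\alpha_p$, the Gram matrix of $Q_x$ has entries
\begin{equation}\label{eqn:gram}
\sum_{v}\frac{\alpha_p(v)\alpha_q(v)}{e_v}\exp\Bigl(x(v)-\frac{x(p)+x(q)}2\Bigr).
\end{equation}
Take $x=\xi y$ and let $\xi\to\infty$. The matrix tends to $\operatorname{diag}(1/e_p)$, uniformly for $y$ in a neighborhood of $H$. The limit is positive, since $e_p$ has sign $(-1)^{d_p}$. The uniformity shows that the component is locally constant along a path of invariant symplectic forms.
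\end{proof}

\begin{defn}
$M$ is \emph{polarized} if $\xi H\in\Omega$ for all $\xi>0$.
\end{defn}

By convexity, $M$ is polarized if and only if $0\in\overline U$. Hence \emph{being polarized depends only on the deformation class}. It is also unchanged when the action is replaced by a positive power, which only rescales $H$ and $I$. Note that the moment map of any form in the deformation class is a recession direction of $U$.

\subsection{Comparison with hard Lefschetz}

\begin{prop}\label{prop:zero}
Let $x\in V_1$, and suppose that $\xi x\in\Omega$ for all small $\xi>0$. Then the image $\ell\in H^2(M)$ of $x$ satisfies the Hodge--Riemann relations.
\end{prop}

\begin{proof}
Choose a filtered basis $f_a$, where $f_a\in V_{k_a}$ has nonzero image $\bar f_a\in H^{2k_a}(M)$. Since $I$ vanishes on $V_{n-1}$,
\begin{equation}\label{eqn:zero}
\xi^{k_a+k_b-n}I(f_af_be^{\xi x})=\int_M\bar f_a\bar f_be^\ell+O(\xi).
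\end{equation}
Thus $Q_{\xi x}$ tends to $Q^0_\ell$ in the basis $\xi^{k_a-n/2}f_a$. By Lemma \ref{lem:graded}, it suffices to show that $\tau(Q^0_\ell)\ne0$.

In the basis $f_a$, equation \eqref{eqn:zero} gives $\tau(\xi x)=\xi^m(\tau(Q^0_\ell)+O(\xi))$, where
\[
m=\sum_j(n+1-j)(n-2j)b_j=2\sum_j\Bigl(j-\frac n2\Bigr)^2b_j .
\]
The second equality uses $b_j=b_{n-j}$. Let $m'\ge m$ be the order of vanishing of $\tau(\xi x)$ at $\xi=0$. Let $Y$ be multiplication by $x$, and let $\mu$ act on $G_j$ by $j-n/2$, so that $m=2\|\mu\|^2$. Summing Lemma \ref{lem:der} over $k$ gives
\[
\frac{m'}\xi+O(1)=\Bigl(\frac n2+1\Bigr)\tr Y-\tr(\mu Y_0),\qquad
\frac{m'}{\xi^2}+O(1)=\|\theta\|^2 .
\]
Both $\tr Y$ and $\tr Y^2$ are independent of $\xi$. Hence $\tr(\mu Y_0)=-m'/\xi+O(1)$ and $\|Y_0\|^2=2m'/\xi^2+O(1)$. The Cauchy--Schwarz inequality now yields $m'^2\le2\|\mu\|^2m'=mm'$. So $m'=m$.
\end{proof}

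\begin{prop}\label{prop:borel}
A stably Lefschetz circle manifold is polarized. In particular, K\"ahler circle manifolds are polarized.
\end{prop}

\begin{proof}
Fix $\xi_0$ such that $\xi H\in\Omega$ for all $\xi\ge\xi_0$. Take $N\ge n$ with $N+\xi_0H>0$. For $0<\xi\le\xi_0$, the class $\ell_\xi=u+(\xi/N)\tilde\omega$ on $M_N$ has the hard Lefschetz property by hypothesis.

For $2k\le n+N$ we have $H^{2k}(M_N)=V_k$, where $V_k=W$ if $k\ge n$. By localization, the Lefschetz form of $\ell_\xi$ on this space is
\[
L_k(f,g)=I\bigl(fg\,(1+\xi H/N)^{n+N-2k}\bigr).
\]
For $k\le n$, it tends to $Q_{\xi H}|_{V_k}$ as $N\to\infty$. For $k\ge n$, it is diagonal with signs $(-1)^{d_p}$. So for $\xi=\xi_0$ and large $N$, every $L_k$ has signature $\sum_{j\le k}(-1)^jb_j$, with $b_j$ the Betti numbers of $M$. The forms are nondegenerate, so the same holds for all $\xi\in(0,\xi_0]$. Now $L_k$ is the orthogonal sum of a copy of $L_{k-1}$ and the primitive subspace, which has dimension $b_k$. Therefore $\ell_\xi$ satisfies the Hodge--Riemann relations.

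By Lemmas \ref{lem:graded} and \ref{lem:der}, applied to $M_N$, the function $\log|\Delta_0(\ell_\xi)\cdots\Delta_n(\ell_\xi)|$ is concave on $(0,\xi_0]$. As $N\to\infty$, the product tends to $\tau(\xi H)$. By Lemma \ref{lem:limit}, this function has no zero in $(0,\xi_0)$, so positivity persists on the whole interval.
\end{proof}

\section{Computing the forms on bundles, blow-ups and sums}

\subsection{Two degenerations}
We treat fibrations and blow-ups together. Let $X$ be a circle manifold.

\begin{assu}\label{assu}
We are given $y,z\in V_1(X)$ with the following properties.
\begin{enumerate}
\item For small $\varepsilon>0$, the class $y+\varepsilon z$ is a moment map of a form in the deformation class of $X$.
\item In suitable filtered bases depending only on $\delta$, the forms $Q_{\xi y+\delta z}$ converge as $\delta\to0^+$ to a real analytic family $Q''_\xi$. The convergence is uniform for $\xi$ in compact subsets of $(0,\infty)$.
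\end{enumerate}
\end{assu}

The other degeneration is obtained by letting $\xi\to\infty$. Grade $W$ by the level sets of $y$, and put
\[
V'_k=\bigoplus_{c\in\R}\bigl\{f|_{y=c}: f\in V_k,\ f=0\text{ wherever }y>c\bigr\}\subset W.
\]
This is an associated graded space of $V_k$, so $\dim V_k'=\dim V_k$. Let $Q'_\delta$ be the form $I(fge^{\delta z})$ with the filtration $V'_\bullet$.

\begin{prop}\label{prop:two}
Under Assumption \ref{assu}, the following hold.
\begin{enumerate}
\item If $Q'_\delta$ and $Q''_\xi$ are positive for all $\delta,\xi>0$, then $X$ is polarized.
\item If $X$ is polarized, then $Q'_\delta$ is positive for all $\delta>0$. If moreover $Q''_\xi$ is positive for one $\xi>0$, then it is positive for all $\xi>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a Morse basis $(\alpha_p)$ for $y+\varepsilon z$, with $\varepsilon$ so small that this function orders the fixed points lexicographically by $(y,z)$. Let $\alpha'_p$ be the restriction of $\alpha_p$ to the level $y=y(p)$, extended by zero. By triangularity and a dimension count, the $\alpha'_p$ form a filtered basis for $V'_\bullet$. As in \eqref{eqn:gram}, the Gram matrix of $Q_{sy+\delta z}$ in the basis $e^{-sy(p)/2}\alpha_p$ tends, as $s\to\infty$, to that of $Q'_\delta$ in the basis $\alpha'_p$. The convergence is uniform for $\delta$ in compact sets. The proof of Lemma \ref{lem:morse}, applied to $\alpha_p'$ and $z$, also shows that $Q'_\delta$ is positive for large $\delta$.

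(1) The class $y$ is a limit of moment maps, so it is a recession direction of $U$. Since $U$ contains a large multiple of $y+\varepsilon z$, there is $\delta_0>0$ with $sy+\delta_0z\in U$ for all large $s$. Given any $\delta>0$, positivity of $Q'$ shows that the segment from $sy+\delta_0z$ to $sy+\delta z$ lies in $\Omega$ for large $s$. Thus
\begin{equation}\label{eqn:far}
\text{for every }\delta>0,\qquad sy+\delta z\in U\quad\text{for }s\gg0 .
\end{equation}
Next, positivity of $Q''$ gives, for each $R>1$, a number $\delta_R>0$ with
\[
\{\xi y+\delta z: 1/R\le\xi\le R,\ 0<\delta\le\delta_R\}\subset\Omega .
\]
These rectangles overlap, so they lie in one component $U'$. Its closure contains the half-line $\R_{\ge0}\,y$, so $y$ is a recession direction of $U'$. Hence $sy+\delta_2z\in U'$ for all $s\ge1$. By \eqref{eqn:far}, $U'=U$, and therefore $0\in\overline U$.

(2) Being polarized depends only on the deformation class, so $\xi y+\delta z\in\Omega$ whenever $\xi,\delta>0$ and $\delta/\xi$ is small. On any compact subinterval of $(0,\infty)$, both $Q'$ and $Q''$ are therefore limits of positive families of the kind in Lemma \ref{lem:der}. Apply Lemma \ref{lem:limit} to their determinants $\tau$.
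\end{proof}

\subsection{Fibrations}

\begin{prop}\label{prop:fib}
A fibration $X\to S$ is polarized if and only if $S$ and all $F_b$ are.
\end{prop}

\begin{proof}
Let $F$ be the fiber, of dimension $2r$. Put $y=\pi^*H_S$, and let $z$ be an equivariant extension of $[\sigma]$. The base is simply connected, and base and fiber have no odd cohomology. So there are classes $g_a\in V_{k_a}(X)$ that restrict to a homogeneous basis $\bar g_a$ of $H^*(F)$. They restrict to a filtered basis on each $F_b$. By Leray--Hirsch, the products $\pi^*f\cdot g_a$ form a filtered basis for $X$ as $f$ runs through one for $S$. For a fixed point $p\in F_b$, we have $e_p=e_b^Se_p^{F_b}$.

Take $f$ from a Morse basis $(\alpha_b)$ of $S$. This shows that $V'_k$ contains $\bigoplus_bV_{k-d_b}(F_b)$, and the dimensions agree. Hence
\begin{equation}\label{eqn:fib1}
Q'_\delta=\bigoplus_b|e_b^S|^{-1}\,Q^{F_b}_{\delta z}[d_b].
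\end{equation}

Integration along the fibers maps $V_k(X)$ to $V_{k-r}(S)$, and $I_X=I_S\circ\pi_*$. As in \eqref{eqn:zero}, the function $\delta^{k_a+k_{a'}-r}\pi_*(g_ag_{a'}e^{\delta z})$ therefore tends to the constant $\int_F\bar g_a\bar g_{a'}e^\sigma$. In the basis $\delta^{k_a-r/2}\pi^*f\cdot g_a$, we obtain Assumption \ref{assu} with
\begin{equation}\label{eqn:fib2}
Q''_\xi=Q^S_{\xi H_S}\otimes Q^0_{[\sigma|_F]} .
\end{equation}

By \eqref{eqn:fib1}, $Q'_\delta$ is positive for all $\delta>0$ exactly when all $F_b$ are polarized. In that case the second factor of \eqref{eqn:fib2} is positive, by Proposition \ref{prop:zero}. An orthogonal filtered basis of that factor exhibits $Q''_\xi$ as a sum of positive multiples of shifts of $Q^S_{\xi H_S}$. Thus $Q''_\xi$ is positive for large $\xi$, and it is positive for all $\xi>0$ exactly when $S$ is polarized. Both directions now follow from Proposition \ref{prop:two}.
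\end{proof}

\subsection{Blow-ups}

\begin{prop}\label{prop:bl}
The blow-up $X$ of $M$ along $Z$ is polarized if and only if $M$ and $Z$ are.
\end{prop}

\begin{proof}
Put $y=\pi^*H$, and let $z$ be minus the equivariant class of $E$. Let $p\in Z$ be a fixed point with normal weights $w_1,\ldots,w_r$. Over $p$ lie $r$ fixed points $p_i$, with
\[
z(p_i)=-w_i,\qquad e_{p_i}=e^Z_p\,w_i\prod_{j\ne i}(w_j-w_i).
\]
At the other fixed points, $z=0$. For a function $g$ on $Z^{S^1}$ and $j\ge1$, write $z^jg$ for $z^j\pi^*g$, extended by zero. Lagrange interpolation over each $p$ gives
\begin{equation}\label{eqn:push}
I_X(\pi^*f)=I_M(f),\qquad
I_X(z^jg)=0\ \ (1\le j<r),\qquad
I_X(z^rg)=-I_Z(g).
\end{equation}
If $g\in V_k(Z)$, then $z^jg$ is a Gysin image from $E$ and lies in $V_{k+j}(X)$. Let $f$ and $g$ run through filtered bases for $M$ and $Z$. By the formula for the cohomology of a blow-up, the classes $\pi^*f$ and $z^jg$, $1\le j\le r-1$, form a filtered basis for $X$.

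Replace $z^jg$ by $\delta^{j-r/2}z^jg$, and expand $e^{\delta z}$ using \eqref{eqn:push}. The pairings under $Q_{\xi y+\delta z}$ are
\begin{align*}
(\pi^*f,\pi^*f')&=Q^M_{\xi H}(f,f')+O(\delta^r),\\
(\pi^*f,\delta^{j-r/2}z^jg)&=O(\delta^{r/2}),\\
(\delta^{i-r/2}z^ig,\delta^{j-r/2}z^jg')&=-\frac{Q^Z_{\xi H}(g,g')}{(r-i-j)!}+O(\delta).
\end{align*}
So Assumption \ref{assu} holds with
\[
Q''_\xi=Q^M_{\xi H}\oplus\bigl(Q^Z_{\xi H}\otimes Q^0_h\bigr)[1],
\]
where $h$ is the hyperplane class of $\Pp^{r-2}$. The form $Q^0_h$ is positive by Lemma \ref{lem:graded}. Thus $Q''_\xi$ is positive for large $\xi$, and it is positive for all $\xi>0$ exactly when $M$ and $Z$ are polarized.

By Proposition \ref{prop:two}, it remains to show that $Q'_\delta$ is positive for all $\delta>0$, with no hypothesis on $M$ or $Z$. Take $f$ and $g$ from Morse bases. Restricting each basis element to its top level of $y$ and counting dimensions, we find that $Q'_\delta$ is an orthogonal sum of filtered forms indexed by the fixed points $p$ of $M$.

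For $p\notin Z$, the summand is the form $1/e_p$ on a line of degree $d_p$, which is positive. For $p\in Z$, the summand is $|e^Z_p|^{-1}L_\delta[d^Z_p]$. Here $L_\delta$ is the form
\[
L_\delta(\phi,\psi)=\sum_{i=1}^r\frac{\phi(w_i)\psi(w_i)e^{-\delta w_i}}{w_i\prod_{j\ne i}(w_j-w_i)}
\]
on functions on $\{w_1,\ldots,w_r\}$. It has a filtered basis consisting of $w^j$ in degree $j$, for $1\le j\le r-1$, and of $1$ in degree $\#\{i:w_i<0\}$.

The form $L_\delta$ depends only on the weights. So it also occurs as a summand of $Q'_\delta$ for the blow-up of $\Pp^r$ at a fixed point with weights $w_1,\ldots,w_r$. That blow-up is a K\"ahler circle manifold, hence polarized by Proposition \ref{prop:borel}. By Proposition \ref{prop:two}(2), $L_\delta$ is positive for all $\delta>0$.
\end{proof}

\subsection{Sums}

\begin{prop}\label{prop:sum}
If $M'$ and $M''$ are polarized, so is their sum $X$ along $Z$.
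\end{prop}

\begin{proof}
At a fixed point $p\in Z$, the two normal weights are nonzero and opposite. So the fixed points of $X$ are those of $M'$ and $M''$ outside $Z$, and the two copies of $p$ have $d^Z_p$ and $d_p^Z+1$ negative weights. It follows that
\begin{equation}\label{eqn:betti}
b_k(X)=b_k(M')+b_k(M'')-b_k(Z)-b_{k-1}(Z).
\end{equation}

Fix $\xi>0$, and let $Q=Q^{M'}_{\xi H}\oplus Q^{M''}_{\xi H}$. This form is positive, with graded pieces $G_k$. Define
\[
\rho(f',f'')=f'|_Z-f''|_Z,\qquad C_k=G_k\cap\ker\rho .
\]
The Gysin maps send $V_{k-2}(Z)$ into $V_{k-1}(M')$ and $V_{k-1}(M'')$, and they are adjoint to restriction. Therefore
\[
\rho(G_k)\subset V_k(Z)\cap V_{k-2}(Z)^\perp,
\]
where the orthogonal is taken for $Q^Z_{\xi H}$. By Lemma \ref{lem:morse} and analyticity, $Q^Z_{\xi H}$ is nondegenerate on $V_{k-2}(Z)$ for all $\xi$ outside a discrete set. For those $\xi$, the rank of $\rho|_{G_k}$ is at most $b_k(Z)+b_{k-1}(Z)$. The space $G_k$ varies continuously with $\xi$, so this bound holds for every $\xi>0$. By \eqref{eqn:betti}, $\dim C_k\ge b_k(X)$.

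Let $\kappa$ restrict a pair $(f',f'')\in\ker\rho$ to the fixed points of $X$. The contributions of the two copies of $Z$ to $Q$ cancel, so $\kappa$ carries $Q$ to $Q^X_{\xi H}$. Two equivariant classes that agree on $Z$ glue to a class on $M'\cup_ZM''$, which pulls back to $X$. Hence $\kappa(C_k)\subset V_k(X)$.

The $C_k$ are mutually orthogonal and $(-1)^kQ$ is positive definite on $C_k$, so $\kappa$ is injective on $\bigoplus C_k$. The dimension bound then forces $V_k(X)=\bigoplus_{j\le k}\kappa(C_j)$ for every $k$. Thus $Q^X_{\xi H}$ is positive.
\end{proof}

\section{Proof of Theorem \ref{main}}

One implication is still missing.

\begin{lem}\label{lem:equiv}
A circle manifold is stably Lefschetz if and only if it is polarized.
\end{lem}

\begin{proof}
By Proposition \ref{prop:borel}, we may assume that $M$ is polarized. Give $M_N$ the circle action of Section \ref{section:main}. The base $\Pp^N$ is K\"ahler, hence polarized. The fibers over its fixed points are copies of $M$ with positive powers of the given action, so they are polarized too. For large $c$, the form $\omega_c$ is a multiple of a form $\pi^*\omega_{\Pp^N}+\varepsilon\sigma$ with $\varepsilon$ small. By Proposition \ref{prop:fib}, $(M_N,\omega_c)$ is then polarized. All the $\omega_c$ lie in one deformation class, so all are polarized. They have the hard Lefschetz property by Proposition \ref{prop:zero}.
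\end{proof}

Being polarized depends only on the deformation class, by Lemmas \ref{lem:convex} and \ref{lem:morse}. In view of Lemma \ref{lem:equiv}, this is the first assertion of Theorem \ref{main}. Parts (1), (2) and (3) are Propositions \ref{prop:bl}, \ref{prop:fib} and \ref{prop:sum}. \qed

\section{Applications to log-concavity and Chern classes}

The Duistermaat--Heckman measure of $M$ is the push-forward of $\omega^n/n!$ by $H$.

\begin{thm}\label{thm:appl}
A stably Lefschetz circle manifold satisfies the Hodge--Riemann relations, and its Duistermaat--Heckman measure is log-concave.
\end{thm}

\begin{proof}
The first assertion follows from Propositions \ref{prop:borel} and \ref{prop:zero}.

For the second, reduce $M\times\C^{N+1}\times\C^{N+1}$ by two circles. Each acts with weight $1$ on one copy of $\C^{N+1}$. On $M$, the first acts by the given action and the second by its inverse. The result is a bundle $X$ over $\Pp^N\times\Pp^N$ with fiber $M$. It has a symplectic form $\omega_{a,b}$ whenever $a+H>0$ and $b-H>0$. The class of this form is affine in $(a,b)$, and its volume is a fixed positive constant times
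\[
\int_M(a+H)^N(b-H)^N\omega^n .
\]
As with $M_N$, a circle acting linearly on the two vector spaces makes $X$ a circle manifold whose fibers over fixed points carry positive powers of the given action. By Theorem \ref{main}, every $[\omega_{a,b}]$ satisfies the Hodge--Riemann relations. The volume is $\tau_0(Q^0_{[\omega_{a,b}]})$, so it is log-concave in $(a,b)$ by Lemmas \ref{lem:graded} and \ref{lem:der}.

Fix $\lambda>0$, and put $a=R-t$ and $b=R+t$ with $R=\sqrt{N/\lambda}$. Dividing by $R^{2N}$ and letting $N\to\infty$, we find that
\[
t\longmapsto\int_Me^{-\lambda(H-t)^2}\omega^n
\]
is log-concave on $\R$. So every Gaussian convolution of the Duistermaat--Heckman measure is log-concave. Letting $\lambda\to\infty$ proves the claim.
\end{proof}

Finally, let $\mathcal V$ be an equivariant complex vector bundle of rank $r$ over $M$, with pairwise distinct weights over each fixed point. Let $X$ be the bundle of lines in $\mathcal V^\vee$, and put $\zeta=c_1(\mathcal O_X(1))$. A connection gives a form $\sigma$ in the class $\zeta$ that makes $X\to M$ a fibration in our sense. Call $\mathcal V$ \emph{symplectically ample} if the resulting deformation class contains a form representing $\zeta$.

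\begin{prop}\label{prop:BG}
Suppose that $M$ is stably Lefschetz of dimension $2n>0$, and that $\mathcal V$ is symplectically ample of rank $r\ge n$. Then $\int_Mc_n(\mathcal V)>0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:fib}, $X$ is polarized. An equivariant extension $z$ of $\zeta$ is a moment map in the deformation class, and $\pi^*H$ is a recession direction of $U$. So $\xi(z+t\pi^*H)\in U$ for all $\xi>0$ and $t\ge0$. By Proposition \ref{prop:zero}, $\zeta_t=\zeta+t\pi^*[\omega]$ has the hard Lefschetz property for all $t\ge0$.

The rest is the argument of Bloch and Gieseker \cite{BG}. Write the projective bundle relation as $\sum_{i=0}^n(-1)^ic_i(t)\zeta_t^{r-i}=0$, with $c_i(t)\in H^{2i}(M)$ and $c_i(0)=c_i(\mathcal V)$. The class $\beta=\sum_{i<n}(-1)^ic_i(t)\zeta_t^{n-1-i}$ is nonzero, and
\[
\zeta_t^{r-n+1}\beta=(-1)^{n+1}c_n(t)\zeta_t^{r-n}.
\]
The left side is nonzero by hard Lefschetz. Hence $\int_Mc_n(t)\ne0$ for all $t\ge0$. This polynomial has leading term $\binom rnt^n\int_M\omega^n$, so it is positive at $t=0$.
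\end{proof}

\begin{ex}
The circle action cannot be dropped, as a construction like that of \cite{Ch2} shows. On the torus $\C^2/\mathbb Z[i]^2$, let $\omega$ be the standard form and let $\alpha=\operatorname{Re}(dz_1\wedge dz_2)$. Let $\mathcal V$ be the sum of the line bundles with Chern forms $\omega\pm\alpha$. On horizontal subspaces, the form $\sigma+t\pi^*\omega$ equals $(1+t)\omega+s\alpha$ with $|s|\le1$. It is therefore symplectic for all $t\ge0$. However, $c_2(\mathcal V)=\omega^2-\alpha^2=0$.
\end{ex}

\begin{thebibliography}{JHKLM}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[BG]{BG} S. Bloch and D. Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. \textbf{12} (1971), 112--117.

\bibitem[Cav]{Cav} G. R. Cavalcanti, \emph{The Lefschetz property, formality and blowing up in symplectic geometry}, arXiv:math/0403067.

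\bibitem[Ch1]{Ch1} Y. Cho, \emph{The log-concavity conjecture on semifree symplectic $S^1$-manifolds with isolated fixed points}, arXiv:1103.2998.

\bibitem[Ch2]{Ch2} Y. Cho, \emph{Hard Lefschetz property of symplectic structures on compact K\"ahler manifolds}, arXiv:1403.1418.

\bibitem[Ch3]{Ch3} Y. Cho, \emph{Unimodality of the Betti numbers for Hamiltonian circle actions with index-increasing moment maps}, arXiv:1404.6072.

\bibitem[Ch4]{Ch4} Y. Cho, \emph{Unimodality of Betti numbers for Hamiltonian circle actions in dimension ten}, arXiv:2611.38693.

\bibitem[CK1]{CK1} Y. Cho and M. K. Kim, \emph{Unimodality of the Betti numbers for Hamiltonian circle action with isolated fixed points}, Math. Res. Lett. \textbf{21} (2014), 691--696.

\bibitem[CK2]{CK2} Y. Cho and M. K. Kim, \emph{Hamiltonian circle action with self-indexing moment map}, arXiv:1312.6512.

\bibitem[CK3]{CK3} Y. Cho and M. K. Kim, \emph{Hard Lefschetz property for Hamiltonian torus actions on 6-dimensional GKM manifolds}, arXiv:1310.8405.

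\bibitem[Go]{Go} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995), 527--595.

\bibitem[Gr]{Gr} W. Graham, \emph{Logarithmic convexity of push-forward measures}, Invent. Math. \textbf{123} (1996), 315--322.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Birational equivalence in the symplectic category}, Invent. Math. \textbf{97} (1989), 485--522.

\bibitem[JHKLM]{JHKLM} L. Jeffrey, T. Holm, Y. Karshon, E. Lerman and E. Meinrenken, \emph{Moment maps in various geometries}, Banff International Research Station workshop report, 2005.

\bibitem[K1]{K1} Y. Karshon, \emph{Example of a non-log-concave Duistermaat--Heckman measure}, Math. Res. Lett. \textbf{3} (1996), 537--540.

\bibitem[K2]{K2} Y. Karshon, \emph{Periodic Hamiltonian flows on four dimensional manifolds}, Mem. Amer. Math. Soc. \textbf{141} (1999), no. 672.

\bibitem[KK]{KK} M. Kashiwara and T. Kawai, \emph{The Poincar\'e lemma for variations of polarized Hodge structure}, Publ. Res. Inst. Math. Sci. \textbf{23} (1987), 345--407.

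\bibitem[Ki]{Ki} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem[LS]{LS} M. Larson and A. Stapledon, \emph{Positivity properties of Schur classes}, arXiv:2609.13025.

\bibitem[Le]{Le} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995), 247--258.

\bibitem[LZ]{LZ} E. Li and W. Zheng, \emph{Hodge--Riemann relations for nef bundles}, arXiv:2610.37650.

\bibitem[LP]{LP} N. Lindsay and D. Panov, \emph{Symplectic and K\"ahler structures on $\C P^1$-bundles over $\C P^2$}, arXiv:1912.02785.

\bibitem[Per]{Per} \emph{Projective completions of period maps by nilpotent orbits}, arXiv:2612.20476.

\bibitem[Sch]{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[To]{To} S. Tolman, \emph{Examples of non-K\"ahler Hamiltonian torus actions}, Invent. Math. \textbf{131} (1998), 299--310.

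\bibitem[TW]{TW} S. Tolman and J. Weitsman, \emph{On semifree symplectic circle actions with isolated fixed points}, Topology \textbf{39} (2000), 299--309.

\end{thebibliography}

\end{document}
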